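\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\PP}{\mathring{\mathcal P}}
\newcommand{\GP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Op}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\sg}{\mathfrak s}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\ad}{ad}

\title[Loewy series of the higher order peak algebras]
{Cartan invariants and Loewy series\\ of the higher order peak algebras}
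\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cartan invariants, the quiver, the Loewy length and all the powers of the
radical are determined for the unital peak algebras of arbitrary order $r$.
This proves a conjecture of Novelli, Saliola and Thibon, and extends their
results from $r=2$ to all $r$. For $r\ge3$, the multilinear dimensions of free
Jordan algebras are shown to occur as coefficients of the $q$-Cartan invariants.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{descent set} of $\sigma\in\SG_n$ records the positions $i$ where
$\sigma(i)>\sigma(i+1)$, and its \emph{peak set} records the descents $i>1$ for
which $i-1$ is not a descent. Adding up permutations according to the first
statistic produces Solomon's \emph{descent algebra}~\cite{So}. The second one
produces the \emph{peak algebra}~\cite{Ny}, of which a unital version was found
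in~\cite{ABN}.

In terms of noncommutative symmetric functions~\cite{NCSF1}, the peak algebra
is the image of the $(1-\omega)$-transform of~\cite{NCSF2} at $\omega=-1$,
see~\cite{BHT}. Taking for $\omega$ a root of unity of order $r$ leads to the
\emph{higher order peak algebras} of Krob and Thibon~\cite{KT}, and to their
unital extensions $\GP_n^{(r)}$, due to Aguiar, Novelli and Thibon~\cite{ANT}.
These run from the unital peak algebra ($r=2$) to the descent algebra
($r\ge n$).

Both ends of this family are well understood. For the descent algebra, the
Cartan invariants are due to Garsia and Reutenauer~\cite{GR}, and the powers of
the radical to Blessenohl and Laue~\cite{BL1,BL2}. For the classical peak
algebras, see~\cite{Sch,ANO}. The general case was taken up by Novelli, Saliola
and Thibon in~\cite{NST}, which we quote throughout from its arXiv version.
They constructed the principal idempotents of $\GP_n^{(r)}$ and conjectured a
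rule for its Cartan invariants. For $r=2$, they proved this rule and obtained
the quiver and the $q$-Cartan invariants, by a reduction to results on type
$B$~\cite{Be,Sal}. For $r\ge3$, they gave tables, in which the $q$-Cartan
invariants are no longer monomials.

The present article treats all values of $r$. We first show that the right
regular representation of $\GP_n^{(r)}$ is generated by derivations, indexed by
the free Lie algebra on letters $x_a$ of weights $a$ not divisible by $r$. The
conjecture of~\cite{NST} follows (Theorem~\ref{thm-cartan}).

Our main result concerns the Loewy series. Call a bracket \emph{regular} if the
weights of its two arguments are distinct and not divisible by $r$. We prove
that the $k$-th power of the radical is spanned by the products of Lie
monomials containing at least $k$ regular brackets, completed to degree $n$ by
a standard left factor (Theorem~\ref{thm-main}). This gives a product formula
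for the $q$-Cartan invariants, an explicit description of the quiver, and the
Loewy length, which is $n-\lceil n/r\rceil$ for $n\ge2$.

The exponents in the product formula are differences of ranks of explicit
families of Lie monomials, and we have no closed expression for them in
general. We do identify an obstacle. For every $r\ge3$ and every $m$, the
dimension of the multilinear part of the free Jordan algebra on $m$ generators
is the lowest coefficient of a $q$-Cartan invariant (Theorem~\ref{thm-jordan}).
As far as we know, finding these dimensions is an open problem~\cite{KM,DH}.

\section{Notations and background}

\subsection{Noncommutative symmetric functions}

We work over $\CC$ and follow~\cite{NCSF1}. The Hopf algebra $\Sym$ is freely
generated by elements $S_n$ of degree $n\ge1$, and the series
$\sigma_t=\sum_{n\ge0}S_nt^n$, with $S_0=1$, is grouplike. The internal product
$*$ makes each $\Sym_n$ an associative algebra with unit $S_n$, and vanishes on
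elements of different degrees. It satisfies the splitting formula
\begin{equation}\label{splitting}
(f_1f_2)*g=\sum_{(g)}(f_1*g_{(1)})(f_2*g_{(2)}),
\qquad\text{where } \Delta g=\sum_{(g)}g_{(1)}\otimes g_{(2)}.
\end{equation}

\subsection{The higher order peak algebras}

Fix $r\ge2$ and a primitive $r$-th root of unity $\omega$. The letter $q$ is
reserved for an indeterminate. A positive integer is called \emph{singular} if
it is divisible by $r$, and \emph{admissible} otherwise.

Let $\theta$ be the graded algebra endomorphism of $\Sym$ such that
$\theta(\sigma_1)=\sigma_\omega^{-1}\sigma_1$. Its image is denoted by $\PP$,
and $\GP=\sum_{n\ge0}S_n\PP$. The homogeneous component $\GP_n=\GP_n^{(r)}$ is
a unital subalgebra of $(\Sym_n,*)$~\cite{ANT}. We write $\RR_n$ for its
radical.

The Zassenhaus elements of level $r$ of~\cite{NST} will be denoted by $x_a$ in
admissible degree $a$, and by $z_m$ in singular degree $m$. With $z_0=1$, they
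are defined by
\begin{equation}\label{zass}
\sigma_1=ZE,\qquad Z=\sum_{p\ge0}z_{pr},\qquad
E=\prod_{a\ \mathrm{admissible}}^{\leftarrow}e^{x_a},
\end{equation}
the indices in $E$ decreasing from left to right. By triangularity, they
generate $\Sym$ freely. By \cite[Lemma 5.1]{NST}, the $x_a$ are primitive and
$Z$ is grouplike. Let $U$ be the subalgebra generated by the $x_a$, which we
call \emph{letters}.

\begin{lemma}\label{lem-P}
We have $\PP=U$ and $\GP=\bigoplus_{p\ge0}z_{pr}U$.
\end{lemma}

\begin{proof}
Since $\omega^r=1$, we have $\sigma_\omega=ZE_\omega$, where $E_\omega$ is
obtained from $E$ by $x_a\mapsto\omega^ax_a$. Hence
$\theta(\sigma_1)=E_\omega^{-1}E$ and $\PP\subseteq U$. For admissible $a$, the
difference $\theta(S_a)-(1-\omega^a)x_a$ is a polynomial in the $x_b$ with
$b<a$, so that $x_a\in\PP$ by induction. The second assertion follows from
$\sigma_1=ZE$ and $Z=\sigma_1E^{-1}$.
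\end{proof}

The \emph{content} of a word $x_{a_1}\cdots x_{a_l}$ is the partition with
parts $a_1,\dots,a_l$. Its \emph{weight} is $a_1+\dots+a_l$, and its
\emph{length} is $l$. The component of content $\alpha$ of a graded subspace
$X$ of $U$ is written $X[\alpha]$, and that of weight $u$ is written $X_u$.

Let $V_n$ be the set of partitions $\mu$ with admissible parts such that
$|\mu|\le n$ and $|\mu|\equiv n \pmod r$. (In~\cite{NST}, these are the
partitions $\bar\mu$, and $\mu_0=n-|\bar\mu|$.) Then
\begin{equation}\label{decomp}
\GP_n=\bigoplus_{\mu\in V_n}z_{n-|\mu|}\,U[\mu].
\end{equation}
If $m_a(\mu)$ is the multiplicity of $a$ in $\mu$, the components of $S_n$ in
this decomposition are, by \eqref{zass},
\begin{equation}
e_\mu=\frac{1}{\prod_a m_a(\mu)!}\;z_{n-|\mu|}\,x_{\mu_1}\cdots x_{\mu_l}.
\end{equation}
These are the idempotents of \cite[Theorems 5.3 and 5.4]{NST}. The $q$-Cartan
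invariants are
\begin{equation}
c_{\nu\mu}(q)=\sum_{k\ge0}q^k\dim\,
 e_\nu*\bigl(\RR_n^{*k}/\RR_n^{*(k+1)}\bigr)*e_\mu .
\end{equation}
Their values at $q=1$ are the Cartan invariants, and the coefficient of $q$ is
the number of arrows $\mu\to\nu$ in the quiver.

\subsection{Free Lie algebras}\label{sec-lie}

Let $\g\subset U$ be the free Lie algebra on the letters, $\g'=[\g,\g]$, and
$\sg=\bigoplus_{r\mid u}\g_u$, a Lie subalgebra of $\g'$. For admissible $u$,
we have $\g_u=\CC x_u\oplus\g'_u$. We shall often use the fact that \emph{the
elements of $\g'_u$ involve only letters of weight less than $u$}.

Left-normed brackets are written
$[A_1,A_2,\dots,A_l]=[\cdots[A_1,A_2],\dots,A_l]$. The following facts are
classical, see~\cite{Reu}.
\begin{itemize}
\item[(L1)] For $Q\in\g[\alpha]$, the bracket $[A,Q]$ is a linear combination
of the $[A,x_{c_1},\dots,x_{c_l}]$, where $(c_1,\dots,c_l)$ runs over the
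rearrangements of $\alpha$. The space $\g[\alpha]$ is spanned by the
left-normed brackets of letters starting with any prescribed letter of
$\alpha$.
\item[(L2)] The dimension of $\g[\alpha]$ is the number of primitive necklaces
of content $\alpha$.
\item[(L3)] (Gessel and Reutenauer~\cite{GeR}) Given a word
$I=(i_1,\dots,i_l)$, replace each $j$ by $i_j$ in the cycles of its
standardization $\Std(I)$. This is a bijection from words to multisets of
primitive necklaces, and it preserves the content.
\end{itemize}

\section{Derivations and Cartan invariants}

\subsection{Right multiplications}

To $P\in\g_u$ we attach the derivation $D_P$ of $\Sym$ (for the external
product) which preserves degrees and satisfies
\begin{equation}
\begin{aligned}
D_Px_a&=\delta_{au}P, & D_PZ&=0, &&\text{if $u$ is admissible},\\
D_Px_a&=0, & D_PZ&=ZP, &&\text{if $u$ is singular}.
\end{aligned}
\end{equation}
The last equation means that $D_Pz_m=z_{m-u}P$, which is zero for $m<u$. We
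extend $P\mapsto D_P$ to $\g$ by linearity. Each $D_P$ preserves the spaces
$\GP_n$ and $\g_v$.

The next lemma is an infinitesimal form of the principle, used
in~\cite{NCSF2}, that right internal multiplication by a grouplike series is an
algebra morphism.

\begin{lemma}\label{lem-right}
For $P\in\g$ and $f\in\Sym_n$, we have $D_Pf=f*D_PS_n$.
\end{lemma}

\begin{proof}
Let $D=D_P$. The identity $\Delta D=(D\otimes1+1\otimes D)\Delta$ holds on the
$x_a$ and on $Z$, since $P$ and the $x_a$ are primitive and $Z$ is grouplike.
By the Leibniz rule, it holds everywhere. Hence $g=D\sigma_1$ satisfies
$\Delta g=g\otimes\sigma_1+\sigma_1\otimes g$. By \eqref{splitting}, the map
$f\mapsto f*g$ is a derivation, and it agrees with $D$ on the generators $S_n$.
\end{proof}

Let $\Op_n$ be the unital algebra of operators on $\GP_n$ generated by the
$D_P$. By the lemma, each $X\in\Op_n$ is the right multiplication by $X(S_n)$.
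The operator $D_{x_a}$ acts by the scalar $m_a(\mu)$ on the summand of index
$\mu$ in \eqref{decomp}. These eigenvalues separate the summands, so the
projections $\pi_\mu$ onto them belong to $\Op_n$. Therefore
\begin{equation}\label{proj}
\pi_\mu f=f*e_\mu\qquad(f\in\GP_n).
\end{equation}
This shows again that the $e_\mu$ are orthogonal idempotents with sum $S_n$.

\subsection{A Poincar\'e--Birkhoff--Witt basis}\label{sec-pbw}

Let $\BB$ be a basis of $\g$ which contains the letters and whose elements are
homogeneous for the content. Order it totally, putting first the elements of
singular weight, and then the others by decreasing weight.

Let $M$ be a finite multiset of elements of $\BB$. Denote by $\mu(M)$ its total
content, and by $\nu(M)$ the partition formed by the weights of its elements,
the singular ones being omitted. Let $p_0$ be the ordered product of the
elements of $M$ of singular weight. For admissible $a$, let $p_a$ be the
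symmetrized product (the average over all orders) of the elements of $M$ of
weight $a$. By the Poincar\'e--Birkhoff--Witt theorem, the products
\begin{equation}
p_M=p_0\prod_{a\ \mathrm{admissible}}^{\leftarrow}p_a
\end{equation}
form a basis of $U$. Thus the elements
\begin{equation}
f_M=z_{n-|\mu(M)|}\,p_M,\qquad \mu(M)\in V_n,
\end{equation}
form a basis of $\GP_n$. Note that $\mu(M)\in V_n$ implies $\nu(M)\in V_n$.

\begin{lemma}\label{lem-pbw}
Let $P_1\le\dots\le P_s$ be the elements of $M$ which are not letters. Then
$D_{P_1}\cdots D_{P_s}\,e_{\nu(M)}$ is a nonzero multiple of $f_M$.
\end{lemma}

\begin{proof}
Let $\nu=\nu(M)$. The derivations of admissible weight are applied first, by
increasing weight. When those of weight $a$ are applied, the letter $x_a$
occurs only in the factor $x_a^{m_a(\nu)}$ of $e_\nu$. Indeed, the Lie
polynomials inserted up to and during this step involve only smaller letters.
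This factor therefore becomes a positive multiple of $p_a$, and the other
factors do not change. Finally, the derivations of singular weight kill $U$ and
turn $z_{n-|\nu|}$ into $z_{n-|\mu(M)|}\,p_0$.
\end{proof}

\begin{proposition}\label{prop-basis}
The map $X\mapsto X(S_n)$ is an anti-isomorphism from $\Op_n$ onto $\GP_n$. The
$f_M$ such that $\nu(M)=\nu$ and $\mu(M)=\mu$ form a basis of
$e_\nu*\GP_n*e_\mu$.
\end{proposition}

\begin{proof}
The map is an injective anti-homomorphism, since $X$ is the right
multiplication by $X(S_n)$. Its image contains all the $f_M$, by
Lemma~\ref{lem-pbw} and $e_\nu=\pi_\nu S_n$. Lemmas~\ref{lem-right}
and~\ref{lem-pbw} give $f_M\in e_{\nu(M)}*\GP_n$, and \eqref{proj} gives
$f_M*e_{\mu(M)}=f_M$. So the basis $(f_M)$ is compatible with the direct sum
$\GP_n=\bigoplus e_\nu*\GP_n*e_\mu$.
\end{proof}

\subsection{The radical}

\begin{lemma}\label{lem-rad}
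The quotient $\GP_n/\RR_n$ is isomorphic to $\CC^{V_n}$. The ideal $\RR_n^{*k}$
is spanned by the $D_{P_1}\cdots D_{P_k}f$ with $P_i\in\g'$ and $f\in\GP_n$.
\end{lemma}

\begin{proof}
Let $P\in\g'$ have content $\alpha$. The operator $D_P$ adds the parts of
$\alpha$ to the content, and removes a part $|\alpha|$ if $|\alpha|$ is
admissible. So it strictly increases the number of letters, and $\pi_\mu D_P$
is zero or of the form $D_P\pi_{\mu'}$. The $D_{x_a}$ are linear combinations
of the $\pi_\mu$. Hence $\Op_n$ is spanned by the
$D_{P_1}\cdots D_{P_s}\pi_\mu$ with $s\ge0$ and $P_i\in\g'$. Those with $s\ge1$
span a nilpotent ideal, whose $k$-th power is spanned by those with $s\ge k$.
The quotient has the orthogonal idempotents $\pi_\mu$ as a basis, so this ideal
is the radical. We conclude by Proposition~\ref{prop-basis}.
\end{proof}

\subsection{Cartan invariants}

We can now prove \cite[Conjecture 5.5]{NST}.

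\begin{theorem}\label{thm-cartan}
Let $r\ge2$ and $\mu,\nu\in V_n$. Then $\dim(e_\nu*\GP_n*e_\mu)$ is the number
of distinct rearrangements $I=(i_1,\dots,i_l)$ of $\mu$ with the following
property: when $C$ runs over the cycles of $\Std(I)$, the sums
$\sum_{j\in C}i_j$ which are not divisible by $r$ form the partition $\nu$.
\end{theorem}

\begin{proof}
By (L2), the basis $\BB$ is in bijection with the primitive necklaces, contents
being preserved. By Proposition~\ref{prop-basis}, the dimension is thus the
number of multisets of primitive necklaces of total content $\mu$ whose
admissible weights form $\nu$. Now apply (L3).
\end{proof}

\section{The Loewy series}

\subsection{Regular brackets}

A \emph{Lie monomial} is a formal bracketing of letters, that is, a binary tree
with a letter on each leaf. We use the same symbol for its value in $\g$. A
bracket $[T_1,T_2]$ occurring in a monomial $T$ is \emph{regular} if the
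weights of $T_1$ and $T_2$ are admissible and distinct. Let $\reg(T)$ be the
number of regular brackets of $T$. For example, for $r=3$,
\begin{equation}
\reg[x_4,x_1,x_2]=2,\qquad \reg[x_4,x_2,x_1]=1,\qquad \reg[x_4,x_1,x_5]=1.
\end{equation}
Let $G^k\subseteq\g$ be the span of the monomials with $\reg(T)\ge k$. Clearly
\begin{equation}\label{GG}
[G^i,G^j]\subseteq G^{i+j}.
\end{equation}
We have $G^0=\g$. Also $G^1=\g'$, because a nonzero monomial of length at least
$2$ contains a bracket of two distinct letters.

We shall compare $G$ with a second filtration, which is closer to the radical.
Let $\dd$ be the span of the $D_P$ with $P\in\g'$ of admissible weight, and set
\begin{equation}\label{defF}
F^0=\g,\qquad F^1=\g',\qquad
F^{k+1}=\dd F^k+[\sg,F^k\cap\sg]\quad(k\ge1).
\end{equation}
These spaces decrease and are graded by the content. Moreover
$D_PF^k\subseteq F^{k+1}$ for all $P\in\g'$ and $k\ge0$. For admissible $u$ and
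$k\ge1$, the space $F^k_u$ is spanned by the elements
\begin{equation}\label{spanF}
D_{P_1}\cdots D_{P_{k-1}}P_0,
\end{equation}
where $P_0\in\g'_u$, and $P_1,\dots,P_{k-1}\in\g'$ have admissible weights less
than $u$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-DF}
If $P\in F^k$ and $k\ge1$, then $D_P$ is a linear combination of products of
$k$ operators $D_Q$ with $Q\in\g'$. For all $j,k\ge0$ and $P\in F^k$, we have
$D_PF^j\subseteq F^{j+k}$.
\end{lemma}

\begin{proof}
Let $P\in\g'_u$ and $Q\in\g'_v$. If $v\ge u$, then $D_QP=0$. Evaluating both
sides on the letters and on $Z$, one finds
\begin{equation}
\begin{aligned}
D_{D_QP}&=[D_Q,D_P] &&\text{if $v$ is admissible and $v<u$},\\
D_{[Q,P]}&=[D_Q,D_P] &&\text{if $u$ and $v$ are singular}.
\end{aligned}
\end{equation}
The first assertion follows from \eqref{defF} by induction on $k$. It implies
the second one for $k\ge1$. For $k=0$, it remains to note that the $D_{x_a}$
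preserve $F^j$, since $F^j$ is graded by the content.
\end{proof}

\begin{lemma}\label{lem-comb}
{\rm(i)} If $\ell(\alpha)\ge4$, then $\g[\alpha]\subseteq F^2$.

{\rm(ii)} The space $\sg$ is spanned by the elements $[x_a,x_b]$ and
$D[x_a,x_b]$, where $a\ne b$, the sum $a+b$ is singular, and $D\in\dd$.
\end{lemma}

\begin{proof}
By (L1), it is enough to consider $T=[x_{a_1},\dots,x_{a_l}]$ with
$a_1=\max_ja_j$. Suppose that $2\le i<l$ and that $u=a_1+\dots+a_i$ is
admissible. As $u$ exceeds all the $a_j$,
\begin{equation}
T=D_P[x_u,x_{a_{i+1}},\dots,x_{a_l}],\qquad\text{where }
P=[x_{a_1},\dots,x_{a_i}].
\end{equation}
In (i), one of $i=2$ and $i=3$ can be used, because $a_3$ is admissible. In
(ii), either $l=2$, or $i=l-1$ can be used, because $a_l$ is admissible.
\end{proof}

\begin{lemma}\label{lem-insert}
Let $u$ be admissible, $k\ge0$ and $P\in F^k_u$. Let $W(\cdot)$ be a Lie
monomial with one empty leaf and at least one letter.
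\begin{itemize}
\item[(a)] If $x_u$ does not occur in $W$, then $W(P)\in F^{k+1}$.
\item[(b)] If all the letters of $W$ have weight at least $u$, then
$W(P)\in F^k$. If moreover $W$ has at least two letters, then
$W(P)\in F^{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), we have $W(P)=D_PW(x_u)$ with $W(x_u)\in F^1$, and Lemma~\ref{lem-DF}
applies. Statement (b) is clear for $k=0$. For $k\ge1$, take $P$ of the form
\eqref{spanF}. The $D_{P_i}$ kill the letters of $W$, so that
$W(P)=D_{P_1}\cdots D_{P_{k-1}}W(P_0)$. Now $W(P_0)\in F^1$, and
$W(P_0)\in F^2$ by Lemma~\ref{lem-comb}(i) if $W$ has at least two letters.
\end{proof}

The delicate case is the bracket with an element of singular weight.

\begin{lemma}\label{lem-key}
Let $a,b,v$ be admissible, with $a\ne b$ and $a+b$ singular. Then
$[x_a,x_b,Q]\in F^{j+1}$ for all $j\ge0$ and $Q\in F^j_v$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. By Lemma~\ref{lem-insert}(a), we may assume
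$v\in\{a,b\}$, say $v=a$. By Lemma~\ref{lem-insert}(b), we may assume $b<a$.
We prove, by induction on $j\ge1$, the stronger statement
\begin{equation}\label{stronger}
[x_a,R,Q]\in F^{j+l+1}\qquad
\text{for all } l\ge0,\ R\in F^l_b,\ Q\in F^j_a .
\end{equation}

Let $j=1$. By (L1), the element $[x_a,R,Q]$ is a linear combination of brackets
\begin{equation}
[N,x_{c_2},\dots,x_{c_s}],\qquad N=[x_a,R,x_{c_1}],
\end{equation}
with $s\ge2$ and all $c_i<a$. We have $N\in F^{l+1}$, by
Lemma~\ref{lem-insert}(a) if $c_1\ne b$, and by Lemma~\ref{lem-insert}(b) if
$c_1=b$. The weight $a+b+c_1$ of $N$ is admissible and exceeds all the $c_i$.
So $[N,x_{c_2},\dots,x_{c_s}]\in F^{l+2}$ by Lemma~\ref{lem-insert}(a).

Assume now \eqref{stronger} for $j$. The space $F^{j+1}_a$ is spanned by the
$DQ$, where $Q\in F^j_a$ and $D\in\dd$ kills $x_a$. Then
\begin{equation}
[x_a,R,DQ]=D[x_a,R,Q]-[x_a,DR,Q],
\end{equation}
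and both terms are in $F^{j+l+2}$, since $DR\in F^{l+1}_b$.
\end{proof}

\begin{proposition}\label{prop-GF}
For all $i,j\ge0$, we have $[F^i,F^j]\subseteq F^{i+j}$. If $u$ and $v$ are
admissible and distinct, then $[F^i_u,F^j_v]\subseteq F^{i+j+1}$.
Consequently, $G^k\subseteq F^k$ for all $k$.
\end{proposition}

\begin{proof}
Let $P\in F^i_u$ and $Q\in F^j_v$ be homogeneous for the content. Suppose first
that $u\le v$ are admissible. If $u=v$ and $[P,Q]\ne0$, one of $P$ and $Q$ is
in $\g'$, and we may assume that it is $P$. Then, whether $u<v$ or $u=v$, the
letter $x_v$ does not occur in $P$, so that
\begin{equation}
[P,Q]=D_Q[P,x_v].
\end{equation}
By Lemma~\ref{lem-insert}, $[P,x_v]$ is in $F^{i+1}$ if $u<v$, and in $F^i$ if
$u=v$. Lemma~\ref{lem-DF} gives the required inclusions.

To deal with singular weights, introduce the decreasing family of subspaces
\begin{equation}
K^i=\{P\in\sg : [P,F^j]\subseteq F^{i+j}\text{ for all }j\ge0\}.
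\end{equation}
The identity $[DP,Q]=D[P,Q]-[P,DQ]$ shows that $\dd K^i\subseteq K^{i+1}$, and
the Jacobi identity shows that $[K^1,K^i]\subseteq K^{i+1}$. If $a+b$ is
singular, then $[x_a,x_b]\in K^1$. This follows from Lemma~\ref{lem-key} for
$Q$ of admissible weight, and from \eqref{defF} for $Q$ of singular weight.
Hence $K^1=\sg$ by Lemma~\ref{lem-comb}(ii). By \eqref{defF} and induction,
$F^i\cap\sg\subseteq K^i$ for all $i$, which settles the remaining cases.

The last assertion follows by induction on the length of a monomial.
\end{proof}

\subsection{The powers of the radical}

From now on, the basis $\BB$ of Subsection~\ref{sec-pbw} is chosen so that
$\BB\cap G^k$ is a basis of $G^k$ for every $k$. This is possible since the
$G^k$ are graded by the content. For $P\in\BB$, let $\dep(P)$ be the largest
$k$ such that $P\in G^k$. For a multiset $M$, let $\dep(M)$ be the sum of these
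numbers over its elements.

\begin{theorem}\label{thm-main}
For all $r\ge2$, $n\ge0$ and $k\ge0$, the ideal $\RR_n^{*k}$ is spanned by the
products of degree $n$
\begin{equation}\label{products}
z_{pr}\,T_1T_2\cdots T_s,\qquad \reg(T_1)+\dots+\reg(T_s)\ge k,
\end{equation}
where the $T_i$ are Lie monomials. The $f_M$ such that $\dep(M)\ge k$ form a
basis of it.
\end{theorem}

\begin{proof}
Let $H^k$ be the span of the products \eqref{products}, and $L^k$ the span of
the $f_M$ with $\dep(M)\ge k$. We show that
$\RR_n^{*k}\subseteq H^k\subseteq L^k\subseteq\RR_n^{*k}$.

Let $P$ be a monomial with $\reg(P)\ge1$, and apply $D_P$ to \eqref{products}.
If the weight of $P$ is admissible, each term is obtained by replacing a letter
by the monomial $P$, of the same weight. The regular brackets stay regular, and
those of $P$ are added. If the weight of $P$ is singular, the result is zero or
has $P$ as an additional factor. As $G^1=\g'$, we get
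$D_PH^k\subseteq H^{k+1}$ for all $P\in\g'$. Since $H^0=\GP_n$,
Lemma~\ref{lem-rad} gives the first inclusion.

A product of the elements of a multiset $M$, taken in any order, differs from
$p_M$ by a linear combination of products in which two factors have been
replaced by their bracket. By \eqref{GG} and induction on the number of
factors, it is a linear combination of $p_{M'}$ with $\dep(M')\ge\dep(M)$.
Expanding the $T_i$ on $\BB$, we obtain the second inclusion.

Finally, $f_M$ is a multiple of $D_{P_1}\cdots D_{P_s}e_{\nu(M)}$ by
Lemma~\ref{lem-pbw}, and $\sum_i\dep(P_i)=\dep(M)$. By
Proposition~\ref{prop-GF}, $P_i\in F^{\dep(P_i)}$. Lemmas~\ref{lem-DF}
and~\ref{lem-rad} now give the third inclusion.
\end{proof}

\subsection{$q$-Cartan invariants}

For a nonempty partition $\alpha$ with admissible parts, set
\begin{equation}
d_{\alpha,k}=\dim G^k[\alpha]-\dim G^{k+1}[\alpha],\qquad
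d_\alpha(q)=\sum_{k\ge0}d_{\alpha,k}\,q^k .
\end{equation}
Let $\xi_a,\eta_a$ be commuting indeterminates for admissible $a$, and let
$\eta_u=1$ for singular $u$. Write $\xi_\mu=\xi_{\mu_1}\xi_{\mu_2}\cdots$ and
$\eta_\nu=\eta_{\nu_1}\eta_{\nu_2}\cdots$.

\begin{corollary}\label{cor-qcartan}
For $\mu,\nu\in V_n$, the polynomial $c_{\nu\mu}(q)$ is the coefficient of
$\eta_\nu\xi_\mu$ in
\begin{equation}\label{product}
\prod_{\alpha}\prod_{k\ge0}
\bigl(1-q^k\,\eta_{|\alpha|}\,\xi_\alpha\bigr)^{-d_{\alpha,k}} .
\end{equation}
In particular, it depends only on $r$, $\mu$ and $\nu$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-basis} and Theorem~\ref{thm-main}, $c_{\nu\mu}(q)$ is
the sum of $q^{\dep(M)}$ over the multisets $M$ with $\nu(M)=\nu$ and
$\mu(M)=\mu$. There are $d_{\alpha,k}$ elements $P\in\BB$ of content $\alpha$
with $\dep(P)=k$.
\end{proof}

\section{Quiver and Loewy length}

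\subsection{The quiver}

To \emph{merge} some parts of a partition means to replace them by their sum,
and to discard this sum if it is divisible by $r$.

\begin{theorem}\label{thm-quiver}
The quiver of $\GP_n^{(r)}$ has vertex set $V_n$. There are arrows $\mu\to\nu$
exactly when $\nu$ is obtained from $\mu$ by merging one of the following.
\begin{itemize}
\item[(i)] Two parts $a\ne b$. There is then one arrow.
\item[(ii)] Three parts $a,a,b$, with $a\ne b$ and $r\mid a+b$. There is then
one arrow.
\item[(iii)] Three parts $a<b<c$ satisfying exactly $h\ge2$ of the conditions
\begin{equation}\label{conditions}
r\mid b+c,\qquad r\mid a+c,\qquad r\mid a+b,\qquad a+b=c.
\end{equation}
There are then $h-1$ arrows, and $h\le3$.
\end{itemize}
\end{theorem}

\begin{proof}
A multiset $M$ with $\dep(M)=1$ consists of letters and of one element of
$\g'$, of content $\alpha$ say. Then $\nu(M)$ is obtained from $\mu(M)$ by
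merging the parts of $\alpha$. The pair $(\mu,\nu)$ determines $\alpha$, since
$|\alpha|$ is not a part of $\alpha$. So the number of arrows is
$d_{\alpha,1}$.

If $\ell(\alpha)\ge4$, the proof of Lemma~\ref{lem-comb}(i) shows that
$\g[\alpha]\subseteq\dd G^1\subseteq G^2$, so that $d_{\alpha,1}=0$. If
$\ell(\alpha)=2$, we get (i). For three equal parts, $\g[\alpha]=0$. For parts
$a,a,b$ with $a\ne b$, the only nonzero monomial is $[x_a,x_b,x_a]$, up to
antisymmetry. Its outer bracket is regular if and only if $a+b$ is admissible,
which gives (ii).

For parts $a<b<c$, the space $\g[\alpha]$ has dimension $2$. Up to
antisymmetry, its monomials are
\begin{equation}
[x_b,x_c,x_a],\qquad[x_a,x_c,x_b],\qquad[x_a,x_b,x_c],
\end{equation}
and any two of them are independent. The conditions \eqref{conditions} list all
the ways in which an outer bracket can fail to be regular. The last two exclude
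each other, because $c$ is admissible. Hence, if $h$ of them hold,
$\dim G^2[\alpha]=\min(2,3-h)$ and $d_{\alpha,1}=\max(0,h-1)$.
\end{proof}

For example, for $r=3$ there are two arrows $(5,4,1)\to(10)$, one of which is
due to the equality $1+4=5$. Thus the quiver depends on more than the residues
of the parts and the equalities between parts.

\subsection{The Loewy length}

\begin{theorem}\label{thm-length}
For $n,r\ge2$, the least $k$ such that $\RR_n^{*k}=0$ is $n-\lceil n/r\rceil$.
\end{theorem}

\begin{proof}
Let $\psi(w)=w-\lceil w/r\rceil$, the number of admissible integers less than
$w$. This function is nondecreasing, satisfies
$\psi(u)+\psi(v)\le\psi(u+v)$, and is positive for $w\ge2$.

We claim that $\reg(T)\le\psi(w)-1$ for every monomial $T$ of weight $w\ge2$.
This is clear for a letter and for $[x_1,x_1]$. Otherwise, let $u\ge v$ be the
weights of the two arguments of $T$, so that $u\ge2$, and argue by induction.
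If $v\ge2$, then
\begin{equation}
\reg(T)\le(\psi(u)-1)+(\psi(v)-1)+1\le\psi(w)-1.
\end{equation}
If $v=1$, the outer bracket is regular exactly when $u$ is admissible. It thus
contributes $\psi(u+1)-\psi(u)$, and the claim follows again.

Summing over the factors of weight at least $2$, we see that a product
\eqref{products} of degree $n$ has at most $\psi(n)-1$ regular brackets. So
$\RR_n^{*\psi(n)}=0$ by Theorem~\ref{thm-main}.

Conversely, let $a=2$ if $r\ge3$, and $a=3$ if $r=2$. For $n\ge a$, the nonzero
monomial $[x_a,x_1,\dots,x_1]$ of weight $n$ has one regular bracket for each
admissible integer in $[a,n-1]$, that is, $\psi(n)-1$ in all. In the remaining
case $n=r=2$, we have $\psi(n)=1$ and there is nothing to prove.
\end{proof}

\subsection{Comparison with earlier works}

Consider a nonzero left-normed bracket of letters starting with a largest
letter. The two arguments of each of its brackets have distinct weights. By
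(L1), such monomials span $\g[\alpha]$.

If $|\alpha|\le r$, all their brackets are regular, and
$d_\alpha(q)=q^{\ell(\alpha)-1}\dim\g[\alpha]$. For $r>n$,
Theorem~\ref{thm-main} is therefore the description of the Loewy series of the
descent algebra found by Blessenohl and Laue~\cite{BL1,BL2}.

If $r=2$, a monomial of length $l$ has exactly $\lfloor l/2\rfloor$ brackets
with two arguments of odd weight. In the spanning monomials above, all of these
are regular. Hence
$d_\alpha(q)=q^{\lfloor\ell(\alpha)/2\rfloor}\dim\g[\alpha]$, and
\eqref{product} gives
$c_{\nu\mu}(q)=c_{\nu\mu}(1)\,q^{(\ell(\mu)-\ell(\nu))/2}$. We recover
\cite[Theorem 6.4(ii)]{NST}, and Theorem~\ref{thm-quiver} reduces to
\cite[Corollary 6.3]{NST}. No result on type $B$ is needed.

Symmetrized products of Lie polynomials were used to compute Cartan invariants
in~\cite{GR}. Forests of weighted binary trees were used to study the quiver of
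the descent algebra by Bishop and Pfeiffer~\cite{BP}. Reading the powers of a
radical from a weighted basis of ordered products goes back to
Jennings~\cite{Je}.

\section{$q$-Cartan invariants and free Jordan algebras}

In this section $r\ge3$. Let $\Jord(m)$ be the multilinear part of the free
Jordan algebra on $m$ generators. For $m\le10$, its dimension is~\cite{DH}
\begin{equation}
1,\ 1,\ 3,\ 11,\ 55,\ 330,\ 2345,\ 19089,\ 175203,\ 1785840.
\end{equation}
A conjectural character formula for free Jordan algebras was proposed by
Kashuba and Mathieu~\cite{KM}, and disproved by Dotsenko and Hentzel~\cite{DH}.

\subsection{A three-graded Lie algebra}

Grade the free Lie algebra on $X_1,\dots,X_m,Y$ by a \emph{charge}, equal to
$1$ on the $X_i$ and to $-1$ on $Y$. Let
$\kk=\kk_{-1}\oplus\kk_0\oplus\kk_1$ be its quotient by the ideal generated by
the components of charge outside $\{-1,0,1\}$. The following lemma is a form of
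the classical Tits--Kantor--Koecher correspondence, see~\cite{Ti,Ko}. We give a
proof of the version that we need.

\begin{lemma}\label{lem-tkk}
For the product $p\circ p'=[p,Y,p']$, the space $\kk_1$ is the free
(nonunital) Jordan algebra on $X_1,\dots,X_m$.
\end{lemma}

\begin{proof}
Let $\partial=\ad Y$, so that $p\circ p'=-[\partial p,p']$. For
$p,p'\in\kk_1$, we have $[p,p']=0$ and $\partial^3p=0$. Applying $\partial$ to
$[p,p']=0$ shows that $\circ$ is commutative. Applying $\partial^3$ gives
$[\partial^2p,\partial p']=-[\partial p,\partial^2p']$. Expanding
$\partial(p\circ p')$ and $\partial^2(p\circ p')$, we then find
\begin{equation}\label{tkk}
[\partial^2p,p']=-\partial(p\circ p')-[\partial p,\partial p'],\qquad
[\partial p,\partial^2p']=\partial^2(p\circ p').
\end{equation}
Let $t=p\circ p$ and $C=[\partial p,\partial t]$. By \eqref{tkk},
$\partial t=-[\partial^2p,p]$. The Jacobi identity and \eqref{tkk} give
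\begin{equation}
C=-[\partial^2t,p]+[\partial^2p,t]=-2C.
\end{equation}
So $C=0$, and the multiplications by $p$ and by $p\circ p$ commute. This is the
Jordan identity.

Let $J$ be the Jordan subalgebra generated by the $X_i$, let $\hh$ be the Lie
algebra generated by $\partial J$, and let $J^-=\CC Y+\partial^2J$. We have
$[\hh,J]\subseteq J$ by definition of $\circ$. By \eqref{tkk}, we also have
$[J^-,J]\subseteq\hh$ and $[\hh,J^-]\subseteq J^-$. Thus
$J^-\oplus\hh\oplus J$ is a Lie subalgebra containing the generators, and
$J=\kk_1$. The natural morphism $\varphi$ from the free Jordan algebra
$\mathcal J$ on the $X_i$ to $\kk_1$ is therefore onto.

Let $\hat{\mathcal J}$ be obtained from $\mathcal J$ by adjoining a unit. The
construction of Tits~\cite{Ti} (recalled in \cite[Section 2]{DH}) makes
$(\mathfrak{sl}_2\otimes\hat{\mathcal J})\oplus\mathrm{Inn}(\hat{\mathcal J})$
a Lie algebra graded by $\{-1,0,1\}$, where $\mathrm{Inn}$ denotes the inner
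derivations. If $e,h,f$ is the usual basis of $\mathfrak{sl}_2$, its components
of degrees $1$ and $-1$ are $e\otimes\hat{\mathcal J}$ and
$f\otimes\hat{\mathcal J}$, and
$[e\otimes p,f\otimes1,e\otimes p']=2\,e\otimes pp'$. The assignment
$X_i\mapsto e\otimes X_i$, $Y\mapsto\frac12f\otimes1$ thus defines a Lie
morphism on $\kk$. It sends $\varphi(p)$ to $e\otimes p$, so $\varphi$ is
injective.
\end{proof}

\subsection{The lowest coefficient}

\begin{theorem}\label{thm-jordan}
Let $r\ge3$ and $m\ge1$. Let $\mu$ be the partition formed by the $m$ parts
$a_i=1+2^{i-1}mr$, $1\le i\le m$, and by $m-1$ parts equal to $r-1$. Let
$n=|\mu|$. Then, in $\GP_n^{(r)}$,
\begin{equation}
c_{(n),\mu}(q)\equiv\dim\Jord(m)\;q^{m-1}\pmod{q^m}.
\end{equation}
\end{theorem}

\begin{proof}
Set $X_i=x_{a_i}$ and $Y=x_{r-1}$, so that weight and charge are congruent
modulo $r$. In particular $n\equiv1$, and $c_{(n),\mu}(q)=d_\mu(q)$ by
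Corollary~\ref{cor-qcartan}.

Let $T$ be a nonzero monomial of content $\mu$. Each of its brackets involves
some $X_i$, because $[Y,Y]=0$. By uniqueness of binary expansions, the weights
of its two arguments differ by a nonzero multiple of $mr$, plus an integer of
absolute value at most $m+(m-1)(r-1)<mr$. They are therefore distinct, and the
bracket is regular as soon as both are admissible.

Let $N_1$ and $N_2$ be the numbers of regular brackets of $T$ whose total
weight is admissible and singular, respectively. Build $T$ from its letters,
one bracket at a time. The number of pieces of admissible weight goes from
$2m-1$ to $1$. It drops by $1$ at a bracket of the first kind, by $2$ at a
bracket of the second kind, and is unchanged otherwise. Hence $N_1+2N_2=2m-2$,
and
\begin{equation}
\reg(T)=N_1+N_2=m-1+\tfrac12N_1 .
\end{equation}
So $G^{m-1}[\mu]=\g[\mu]$, and $G^m[\mu]$ is spanned by the monomials with
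$N_1>0$.

If all the submonomials of $T$ have charge in $\{-1,0,1\}$, every regular
bracket has charge $0$, and $N_1=0$. Otherwise, a shortest submonomial with
charge outside this set has charge $\pm2$ and two arguments of charge $\pm1$.
Since $r\ge3$, all three weights are admissible, and $N_1>0$.

It follows that $\g[\mu]/G^m[\mu]$ is the component of $\kk$ of degree $1$ in
each $X_i$ and of degree $m-1$ in $Y$. This is the part of $\kk_1$ which is
multilinear in the $X_i$, and Lemma~\ref{lem-tkk} identifies it with
$\Jord(m)$.
\end{proof}

Thus a closed formula for the $q$-Cartan invariants, for a single value
$r\ge3$, would contain one for $\dim\Jord(m)$.

\section{Examples}

We end by recovering two entries of the tables of \cite[Section 7]{NST}.

\subsection{An entry for $r=5$}

Let $n=8$ and $\mu=(4,2,1,1)$. The space $\g[\mu]$ has as a basis the three
left-normed brackets starting with $x_4$, each of which has at least two
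regular brackets. Up to antisymmetry, the only monomials with three regular
brackets are
\begin{equation}
[x_4,x_2,x_1,x_1]\qquad\text{and}\qquad[x_2,x_1,x_4,x_1],
\end{equation}
and they are independent. The monomial $[x_2,x_1,x_1,x_4]$ meets no singular
weight, but its outer bracket has two arguments of weight $4$. Hence
$c_{(8),\mu}(q)=q^2+2q^3$, as in the first row of the matrix $C_8^{(5)}$.

\subsection{An entry for $r=4$}

Let $n=8$ and $\mu=(3,2,1,1,1)$. The four left-normed brackets starting with
$x_3$ form a basis of $\g[\mu]$, and each has at least three regular brackets.
Up to antisymmetry, the only monomial with four is $[x_3,x_2,x_1,x_1,x_1]$. So
$d_\mu(q)=3q^3+q^4$. The only proper splitting of $\mu$ into contents of
singular weight is $(3,1)\cup(2,1,1)$, with $d_{31}(q)=q$ and
$d_{211}(q)=q^2$. By \eqref{product},
\begin{equation}
c_{\varnothing,\mu}(q)=d_\mu(q)+d_{31}(q)\,d_{211}(q)=4q^3+q^4,
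\end{equation}
as in the first row of the matrix $C_8^{(4)}$.

\end{document}
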